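# Sharp Bounds on Entropic Diversity in Clifford Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keeler, Munizzi and Pollack used double cosets to show that $n$-qubit Clifford circuits generate at most $2^{2n^2-O(n)}$ entropy vectors from any quantum state. We prove a converse that holds for every state: for large $n$, the Clifford orbit of any $n$-qubit pure state contains at least $2^{cn^2}$ distinct entropy vectors, with $c>0$ an absolute constant. We also show that the upper bound is attained exactly by almost every state on three or more qubits, and that the smallest stabilizer state attaining it has $2n+\Theta(\log n)$ qubits. For $n=2$ the minimum is seven qubits, which answers a question left open in that work. Finally, we tighten the state-dependent bound and account for the entropy vector counts observed for W and Dicke states.

## I. Introduction

Clifford circuits are easy to simulate classically, yet they can entangle many qubits in intricate ways. One way to quantify this ability is to fix an input state, apply every Clifford circuit, and count the patterns of entanglement that result. Each pattern is recorded by an *entropy vector*, the list of von Neumann entropies of all subsystems.

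Let $|\psi\rangle$ be a pure state of $N\ge n$ qubits, with the Clifford group $\mathcal C_n$ acting on the first $n$. We call these qubits *active* and the others *spectators*. The *entropic diversity* $D_n(\psi)$ is the number of distinct entropy vectors in the orbit.

Building on their study of reachability graphs [2,3], Keeler, Munizzi and Pollack [1] bounded $D_n(\psi)$ by the number of vertices of a *contracted graph*. These vertices are the double cosets of $\mathcal C_n$ by the local Clifford group and the stabilizer subgroup of $|\psi\rangle$. In particular,

$$
D_n(\psi)\le M_n\equiv\frac{2^{n^2-n}}{3^n}\prod_{j=1}^n(4^j-1)=2^{2n^2-O(n)}. \tag{1}
$$

They exhibited an eight-qubit stabilizer state with $D_2=M_2=20$, and left open whether seven qubits suffice. They also found that W and Dicke states, analyzed in [4], have fewer entropy vectors than their contracted graphs allow. Related work counts local equivalence classes of graph states [5], uses cosets to search for Clifford disentanglers [6], and averages or minimizes entanglement measures over a Clifford orbit [7,8].

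A count of cosets bounds diversity only from above, since different cosets can share an entropy vector. The collapse can be total. In the three-qubit Hoggar state [9], every nontrivial Pauli string has expectation value $\pm1/3$. All single-qubit entropies in its orbit are therefore equal, and $D_3=1$. To our knowledge, no earlier result excludes a similar collapse for large $n$.

In this paper we prove three theorems. The first two determine when Eq. (1) is attained. The third, our main result, shows that its exponent has the right order for every state.

**Theorem 1.** If $N\ge\max(n,3)$, then $D_n(\psi)=M_n$ for all $N$-qubit pure states outside a set of measure zero. If $N=n=2$, the maximum of $D_2$ is $10$.

**Theorem 2.** Let $N_n$ be the least number of qubits of a stabilizer state with $D_n=M_n$. Then $N_2=7$, and for all $n\ge2$,

$$
2n+\tfrac12\log_2(3n)<N_n\le 2n+15\log_2 n+46 .
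$$

**Theorem 3.** There are absolute constants $c>0$ and $n_0$ such that every pure state on $n\ge n_0$ qubits has $D_n(\psi)\ge2^{cn^2}$. Hence $\log_2D_n(\psi)=\Theta(n^2)$, uniformly in $|\psi\rangle$.

Section II reviews the symplectic description of Clifford cosets and entropies. Section III treats generic states and Dicke states, and Section IV treats stabilizer states. Section V proves the lower bound for arbitrary states, using three estimates derived in the Appendix. Section VI discusses what remains open.

## II. Review

### A. Clifford Group and Symplectic Formalism

We label Hermitian Pauli strings $\sigma_v$ by vectors $v\in V=\mathbb F_2^{2n}$, and write $\sigma_v\sigma_w=\epsilon(v,w)\sigma_{v+w}$. The symplectic form $[v,w]$ vanishes exactly when the strings commute. The phase $\epsilon$ is $\pm1$ in that case and $\pm i$ otherwise. A Clifford unitary $g$ induces $\gamma_g\in\mathrm{Sp}(V)$ through $g^\dagger\sigma_vg=\pm\sigma_{\gamma_gv}$, and every symplectic map arises this way.

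We call a two-dimensional subspace a *plane* if it is nondegenerate, and a *triangle* if it is isotropic.

We will use random embeddings. Let $\iota$ be a uniformly random form-preserving embedding of a fixed nondegenerate space into $V$. By Witt's theorem [10], the images of $s$ linearly independent vectors are uniform among independent tuples with the same symplectic products. Given the first $s-1$ images, the last is uniform on an affine subspace of codimension $s-1$, with at most $2^{s-1}$ points removed. This has two consequences.

- **(W1)** For $s\le n$, the conditional distribution of the last image is at most $2^s$ times the uniform distribution on $V$.
- **(W2)** For $s\le4$, the mean of a function $F$ of the images equals $\lambda\,\mathbb E_{V^s}[F\chi]+O(4^{-n}\max|F|)$. Here $\chi$ is the indicator of the prescribed products, and $\lambda=O(1)$.

### B. Cosets and Frames

A *frame* is an ordered decomposition $V=W_1\oplus\dots\oplus W_n$ into orthogonal planes. Let $V_i$ be the plane of qubit $i$. The map $g\mapsto(\gamma_gV_1,\dots,\gamma_gV_n)$ identifies the cosets of the local Clifford group with frames. There are $|\mathrm{Sp}(V)|/6^n=M_n$ frames, and the entropy vector of $g|\psi\rangle$ depends only on the frame of $g$. A set $A$ of active qubits corresponds to the subspace $Y=\bigoplus_{i\in A}W_i$.

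For $n=2$, a frame is determined by its first plane. The twenty planes are $V_1$, $V_2$, the nine planes

$$
W_{pq}=\{0,\ pI,\ p'q,\ p''q\},\qquad \{p,p',p''\}=\{X,Y,Z\},\quad q\in\{X,Y,Z\}, \tag{2}
$$

and the mirror images of these nine under exchange of the qubits.

### C. Entropy Vectors

Entropies are measured in bits. A stabilizer state corresponds to a maximal isotropic subspace $L\subset\mathbb F_2^{2N}$. The entropy of a set of qubits is its size minus the dimension of the part of $L$ supported on it [11].

For a set $B$ of spectators, let $L_B\subset V$ be the set of active parts of those elements of $L$ whose spectator part is supported in $B$. Then

$$
S(Y,B)=\tfrac12\dim Y+S(B)-\dim(Y\cap L_B). \tag{3}
$$

For a general state with $N=n$, define

$$
a(v)=2^{n/2}\langle\psi|\sigma_v|\psi\rangle,\qquad \phi(v)=a(v)^2 .
$$

Purity gives $\mathbb E_v\phi(v)=1$, where $v$ is uniform in $V$. Let $\tau$ be the normalized trace, and set $\Delta_Y=2^{-n/2}\sum_{v\in Y\setminus0}a(v)\sigma_v$. The *deficit* of the subsystem $Y$ is

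$$
d(Y)\equiv\big(\tfrac12\dim Y-S(Y)\big)\ln2=\tau\big[(1+\Delta_Y)\ln(1+\Delta_Y)\big].
$$

Pinsker's inequality and the bound $(1+z)\ln(1+z)\le z+z^2$ give

$$
2^{-n-1}\max_{v\in Y\setminus0}\phi(v)\ \le\ d(Y)\ \le\ 2^{-n}\sum_{v\in Y\setminus0}\phi(v). \tag{4}
$$

When $\|\Delta_Y\|\le1/2$, the Taylor series gives

$$
d(Y)=\tfrac12\tau(\Delta_Y^2)-\tfrac16\tau(\Delta_Y^3)+O(\|\Delta_Y\|^4). \tag{5}
$$

## III. Saturating the Double Coset Bound

We first show that generic states attain Eq. (1). We then describe symmetries, missed by the stabilizer subgroup, that prevent special states from doing so.

### A. Generic States

The entropy of the qubit associated with a plane $W$ is a strictly decreasing function of

$$
R_W(\psi)=\sum_{v\in W\setminus0}\langle\psi|\sigma_v|\psi\rangle^2 .
$$

For distinct planes $W,W'$, we look for a state with $R_W\ne R_{W'}$.

Suppose the planes are not orthogonal. Since $W\setminus W'$ spans $W$, some $v\in W\setminus W'$ is not orthogonal to $W'$. Then $v^\perp\cap W'=\{0,w\}$ with $w\ne v$, so there is $u\in v^\perp$ with $[u,w]=1$. Any stabilizer state whose subspace $L$ contains $v$ and $u$ has $L\cap W'=0$. This state has $R_W=1$ and $R_{W'}=0$.

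Suppose instead that the planes are orthogonal and $N\ge3$. After a Clifford transformation they are the first two qubits. Put the first in $|0\rangle$, and the second in a Bell pair with the third. Again $R_W=1$ and $R_{W'}=0$.

For $N\ge3$, each difference $R_W-R_{W'}$ is therefore a nonzero homogeneous polynomial in the real and imaginary parts of the amplitudes. Its zero set has measure zero. Outside finitely many such sets, the single-qubit entropies alone determine the frame.

For $N=n=2$, the planes $W$ and $W^\perp$ always give the same entropy, while the first argument separates all other pairs. The maximum is then $10$, which completes the proof of Theorem 1.

### B. Entropic Symmetries and Dicke States

Let $\mathcal E(\psi)\le\mathrm{Sp}(V)$ be the group induced by Cliffords $g$ satisfying $g|\psi\rangle=u|\psi\rangle$, where $u$ is a phase times a product of single-qubit unitaries on the spectators. For any $h\in\mathcal C_n$ we have $hg|\psi\rangle=uh|\psi\rangle$, which has the entropy vector of $h|\psi\rangle$. Hence

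$$
D_n(\psi)\le\#\{\text{orbits of }\mathcal E(\psi)\text{ on frames}\}. \tag{6}
$$

Since $\mathcal E(\psi)$ contains the image of the stabilizer subgroup, Eq. (6) is never weaker than the double coset bound of [1].

For Dicke states with $n=2$ it is strictly stronger. These states are fixed by SWAP, which pairs each plane with its mirror image. They also have fixed Hamming weight, so the product $P_1P_2$ of phase gates acts on them as inverse phase gates on the spectators, up to a phase. This gate exchanges $X$ and $Y$ on both qubits. At most six orbits remain, represented by

$$
V_1,\quad W_{ZZ},\quad W_{ZX},\quad W_{XZ},\quad W_{XX},\quad W_{XY}.
$$

The W state is also fixed by $CZ$, which maps $V_1$ to $W_{ZZ}$ and leaves at most five orbits.

The bounds $6$ and $5$ equal the counts observed in [1], where the contracted graphs have $10$ and $6$ vertices. This confirms the suggestion made there that additional Clifford elements preserve the entropy vectors.

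## IV. Maximal Entropic Diversity for Stabilizer States

Stabilizer states have integer entropies, so the genericity argument does not apply to them. We give a two-qubit example, then a construction for all $n$, and then a lower bound on the number of qubits.

### A. A Seven-Qubit State

Take active qubits $a,b$ and spectators $1,\dots,5$, in the state stabilized by

$$
Z_1Z_2Z_3,\quad X_2X_3X_4X_5,\quad X_1X_3Z_4Z_5,\quad X_aZ_1X_4,\quad Z_aZ_2Z_4,\quad X_bZ_1X_5,\quad Z_bZ_2Z_5 .
$$

The spectator part of any stabilizer commutes with the first three generators. On each pair $B$ in the following table, exactly one nontrivial Pauli string does so. Multiplying generators gives its active part, which spans $L_B$.

| Spectator string | $Z_1X_4$ | $Z_3Y_4$ | $Z_2Z_4$ | $Z_1X_5$ | $Z_3Y_5$ | $Z_2Z_5$ | $X_2X_3$ | $X_1X_2$ | $X_1X_3$ |
|---|---|---|---|---|---|---|---|---|---|
| Active part | $XI$ | $YI$ | $ZI$ | $IX$ | $IY$ | $IZ$ | $XX$ | $YY$ | $ZZ$ |

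By Eq. (3), the entropy vector reveals which of these nine vectors lie in the first plane of the frame. The plane $W_{pq}$ contains $pI$, and it also contains $qq$ when $q\ne p$. It contains no other vector from the list. The mirror planes behave in the same way, while $V_1$ and $V_2$ contain three listed vectors each.

All twenty planes are thus distinguished, and $N_2\le7$. The same state also separates the $18$ cosets reached by Hadamard and CNOT gates alone, the other case left as "7 or 8" in [1].

### B. Saturation at Arbitrary Qubit Number

We use a device from superimposed codes [12]. Take $n$ spectators as a copy of the active register, together with $r$ check spectators. For a linear map $f:V\to\mathbb F_2^r$, the vectors $(v,v,Z^{f(v)})$ form an isotropic subspace. They define a mixed stabilizer state of entropy $r$, which we purify with $r$ further spectators.

Call $v\ne0$ *short* if it has at most three nonzero binary coordinates. Let $B(v)$ consist of the support of $v$ in the copy and the support of $f(v)$ among the checks. Then $L_{B(v)}=\langle v\rangle$, unless some $v'\notin\{0,v\}$ satisfies

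$$
\operatorname{supp}v'\subset\operatorname{supp}v,\qquad \operatorname{supp}f(v')\subset\operatorname{supp}f(v).
$$

There are at most $(2n)^3$ short vectors, each with fewer than $64$ candidates $v'$. For uniformly random $f$, the values $f(v)$ and $f(v')$ are independent, so the second inclusion has probability $(3/4)^r$. With $r=\lceil7.5\log_2n\rceil+22$ we have $512n^3(3/4)^r<1$. Some $f$ therefore gives $L_{B(v)}=\langle v\rangle$ for every short $v$.

Now apply Eq. (3) with $Y=W_i^\perp$. The entropy vector reveals which short vectors lie in $W_i^\perp$. Row reduction shows that every subspace of codimension two has a basis of short vectors. The entropy vector thus determines every $W_i$, and

$$
N_n\le2n+2r\le2n+15\log_2n+46 .
$$

### C. Minimal Number of Spectators

Suppose a stabilizer state has $D_n=M_n$, with $n\ge2$. We delete any spectator that is in a pure state, which does not change $D_n$.

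First, $L$ contains no element $(u,w)$ with $u\ne0$ and $w$ supported on at most one spectator. Otherwise $e^{i\pi\sigma_u/4}|\psi\rangle=e^{\pm i\pi\sigma_w/4}|\psi\rangle$, and $\mathcal E(\psi)$ contains the map $v\mapsto v+[v,u]u$. This map moves any plane that neither contains $u$ nor is orthogonal to it, contradicting Eq. (6).

In particular $L\cap V=0$, so $L$ projects onto $V$. The kernel $L_0$ of this projection has dimension $m=N-2n$. The projection of $L$ to the spectators is injective, and by counting dimensions its image is $L_0^\perp$.

The space $L_0^\perp$ contains no vector of weight one, so $L_0$ projects onto the plane of each spectator. Each of the $n+m$ spectators thus determines a kernel of codimension two in $L_0$. There are $(2^m-1)(2^m-2)/6$ such subspaces.

We claim that no three spectators share a kernel. Suppose three do, and identify the plane of each qubit with $\mathbb F_4=\{0,1,\omega,\omega^2\}$. After local Cliffords, every element of $L_0$ has the form $(z,z,z)$ on these spectators. Since $1+\omega+\omega^2=0$, the sets

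$$
\{(z,\omega z,\omega^2z)\},\qquad\{(z,\omega^2z,\omega z)\}
$$

are orthogonal planes contained in $L_0^\perp$. Because $L$ is isotropic, it pairs them with two orthogonal planes of $V$. After an active Clifford, $L$ therefore contains all vectors

$$
(z,\ z';\ z+z',\ \omega z+\omega^2z',\ \omega^2z+\omega z'),\qquad z,z'\in\mathbb F_4,
$$

supported on two active qubits and the three spectators. This subspace is the stabilizer of the five-qubit code [13]. Its five coordinates are pairwise non-proportional linear forms, so it projects onto any two of the five qubits.

Let $F$ be a subset of these five qubits, and let $G$ be any set of other qubits. If $|F|\le2$, an element of $L$ supported on $F\cup G$ must vanish on $F$, since it is orthogonal to this subspace. Hence $S(F\cup G)=|F|+S(G)$. If $|F|\ge3$, the same formula applies to the complement of $F\cup G$.

Every entropy thus depends on $F$ only through $|F|$. Swapping the two active qubits changes the frame and preserves the entropy vector, which is a contradiction.

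Each kernel therefore occurs at most twice, and

$$
3(n+m)\le(2^m-1)(2^m-2).
$$

This gives $4^m>3n$, and it gives $m\ge3$ when $n=2$. Together with the two constructions, it proves Theorem 2.

## V. Entropic Diversity of Arbitrary States

We now take $N=n$ and prove Theorem 3. The strategy is to fix part of a frame, called the reference, so that entropies taken jointly with it reveal $\Omega(n)$ bits about one further qubit. Adding $\Omega(n)$ such qubits gives the theorem. We find the reference by one of two arguments, according to whether the spectrum $\phi$ is peaked or flat.

Let $k$ be the largest odd integer not exceeding $2^{-50}n$, and set

$$
K=2^k,\qquad\theta=\mathbb E_v\big[\phi(v)\,\mathbf 1\{\phi(v)\ge K\}\big].
$$

Throughout, $n$ exceeds an absolute constant, and all implied constants are absolute.

### A. Building Frames from Probes

A *reference* is a nondegenerate subspace $U\subset V$ with $\dim U^\perp\ge2n/5$, together with at most twenty frames of $U$. A *probe* is a pair $p=(x,x')$ in $U^\perp$ with $[x,x']=1$. Its *signature* is the list of deficits $d(\langle p\rangle+Y)$, where $Y$ runs over all sums of planes from any one of the chosen frames.

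We call a reference *resolving* if there is a set $\mathcal G$ of probes with two properties:

1. $\mathcal G$ contains at least a fraction $K^{-8}$ of all probes.
2. No signature is shared by more than $K^{-1/3}|\mathcal G|$ members of $\mathcal G$.

We show that a resolving reference implies

$$
D_n(\psi)^{20}\ge K^{m/6},\qquad m=\lfloor k/30\rfloor. \tag{7}
$$

Let $\mathcal H\subset U^\perp\times U^\perp$ have density $\gamma\ge K^{-9}$, and define

$$
\nu(z,z')=\mathbb E_{(x,x')\in\mathcal H}(-1)^{[x,z]+[x',z']},\qquad z,z'\in U^\perp .
$$

Parseval's identity gives $\sum\nu^2=1/\gamma$. The fraction of $\mathcal H$ orthogonal to a pair $(w,w')$ is $\frac1{16}\sum_T\nu(T(w,w'))$, summed over binary $2\times2$ matrices $T$. The term $T=0$ contributes $1/16$.

For $T\ne0$ and uniform $(w,w')$, the pair $T(w,w')$ is uniform on a subspace with at least $|U^\perp|$ elements. By Chebyshev's inequality, the pairs for which some $T\ne0$ has $|\nu|>1/30$ have density at most

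$$
\frac{15\cdot900}{\gamma|U^\perp|}\le\frac\gamma2 .
$$

So at least half the members of $\mathcal H$ are each orthogonal to at least $|\mathcal H|/32$ members of $\mathcal H$.

Start from $\mathcal H=\mathcal G$. Choose one of these members, replace $\mathcal H$ by the members orthogonal to it, and repeat for $m$ steps. Probes make up at least a quarter of all pairs and $32^m\le K^{1/6}$, so the density stays above $K^{-9}$. At step $j=0,\dots,m-1$ we can choose among at least $32^{-j}K^{1/3}/2\ge K^{1/6}$ different signatures.

We obtain at least $K^{m/6}$ distinct signature sequences, each realized by $m$ orthogonal probes. Combine these probes with each chosen frame of $U$, and complete the result to a frame of $V$. The signature sequence can be read from the resulting entropy vectors, of which there are at most twenty. This proves Eq. (7).

### B. States with Peaked Pauli Spectrum

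Suppose $\theta>K^{-9}$. Here we detect a single large Pauli coefficient inside a subsystem that rarely contains one.

We have $\phi\le2^n$, and $v=0$ contributes only $2^{-n}$ to $\theta$. Hence there is a power of two $J\in[K,2^n]$ for which

$$
\Omega=\{v\ne0:J\le\phi(v)<2J\}
$$

has density $\mu\ge K^{-9}/(4nJ)$. Define the integer $\ell$ by $4^\ell\le JK^{-1/2}<4^{\ell+1}$, so that $k/4-1\le\ell\le n/2$.

Randomly embed $r=\lceil3n/4\rceil$ reference qubits and one probe $p=(x,x')$. The reference carries a single frame, and $U_A$ denotes the span of its planes indexed by $A$. Call $y\in U$ a *hit* if it has weight $\ell$ in this frame and $x+y\in\Omega$. The number $H$ of hits satisfies

$$
\mathbb EH\ge\binom r\ell3^\ell\mu\ge\Big(\frac{9n}{16\ell}\Big)^{\ell}\frac{K^{-19/2}}{16n}\ge1 .
$$

For the last step, the function $\ell\log_2(9n/16\ell)$ is concave and exceeds $12k$ at both $\ell=k/4-1$ and $\ell=n/2$. Distinct vectors $x+y$ are pairwise linearly independent, so (W1) gives

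$$
\mathbb EH^2\le\mathbb EH+4(\mathbb EH)^2\le5(\mathbb EH)^2 .
$$

For $|A|=\ell$, let $p'$ be a second probe, chosen independently given the reference, and define

$$
Z_A=\mathbb E_{p'}\sum_{w\in(\langle p'\rangle+U_A)\setminus0}\phi(w).
$$

This quantity depends only on the reference. Fix a label $y$ with support $A$, and condition on $v=x+y\in\Omega$.

For each term $w$ in the sum, the joint distribution of $(v,w)$ before conditioning is invariant under $\mathrm{Sp}(V)$. Given $v$ and $w\ne v$, the vector $w$ is thus a mixture of the two distributions in (W1) with $s=2$. So $\phi(w)$ has conditional mean at most $4$. The vector $v$ itself appears in the sum only if $x\in\langle p'\rangle$, which has probability $3/(|U^\perp|-1)$. Therefore

$$
\mathbb E[Z_A\mid v]\le16\cdot4^\ell+\frac{6J}{|U^\perp|-1}\le17JK^{-1/2}.
$$

Call a hit *quiet* if its support has $Z_A\le34JK^{-1/2}$. By Markov's inequality, the expected number of quiet hits is at least $\mathbb EH/2$. By Cauchy–Schwarz and the bound on $\mathbb EH^2$, a quiet hit exists with probability at least $1/20$.

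Fix a reference for which the set $\mathcal G$ of probes having a quiet hit contains at least $1/20$ of all probes. If $p\in\mathcal G$ has a quiet hit with support $A$, Eq. (4) gives $d(\langle p\rangle+U_A)\ge2^{-n-1}J$. By the other half of Eq. (4), any probe $p'$ with the same signature has

$$
\sum_{w\in(\langle p'\rangle+U_A)\setminus0}\phi(w)\ge J/2 .
$$

Such probes form a fraction at most $2Z_A/J\le68K^{-1/2}$ of all probes. The reference is therefore resolving.

### C. States with Flat Pauli Spectrum

Now suppose $\theta\le K^{-9}$. The quadratic term of Eq. (5) may carry little information, as the Hoggar state illustrates. We cancel it and use the cubic term, whose signs are forced to vary by the Pauli algebra.

Define the truncation $b(v)=a(v)\mathbf 1\{\phi(v)<K\}$, and set

$$
Q(v,w)=b(v+w)\operatorname{Re}\epsilon(v,w),\qquad t(v,w)=b(v)b(w)Q(v,w).
$$

Since $b(0)=0$, the product $t(v,w)$ vanishes unless $v,w$ span a triangle $\Pi$. It then depends only on $\Pi$, and we write $t(\Pi)$. Note that $|t|\le K^{3/2}$. The Appendix proves that for every real function $h$ on $V$, and for distinct triangles $\Pi,\Pi'$ under a random embedding $\iota$,

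$$
\mathbb E_y\big(\mathbb E_xh(x)Q(x,y)\big)^2\le2^{-n}\,\mathbb E_xh(x)^2, \tag{8}
$$

$$
\mathbb E\,t(\iota\Pi)^2\ge2/3, \tag{9}
$$

$$
\mathbb E\,t(\iota\Pi)t(\iota\Pi')=O(K^32^{-n/2}). \tag{10}
$$

*Cancelling the quadratic term.* Let $E_0$ be a two-qubit symplectic space. Its twenty planes have indicator functions in a sixteen-dimensional space, so there is a nontrivial real relation

$$
\sum_W\alpha_W\mathbf 1_W=0 . \tag{11}
$$

We normalize it so that $|\alpha_W|\le1$ for all $W$, and $\alpha_{W_*}=1$ for some plane $W_*$.

Randomly embed $E_0$, a register $E_1$ of $r=\lfloor n/12\rfloor$ qubits, and one probe $p=(x,x')$. We suppress $\iota$ from the notation. The reference is $U=E_0\oplus E_1$, with the twenty frames formed from a frame of $E_0$ and the standard frame of $E_1$.

Let $\mathcal A$ be the family of $k$-element sets of qubits in $E_1$. Then $|\mathcal A|\ge(r/k)^k\ge K^{40}$. For $A\in\mathcal A$, let $Y_A$ be the span of the probe and the qubits in $A$. Define

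$$
\Phi_A=-2^{3n/2}\sum_W\alpha_W\,d(W+Y_A),
$$

except that we set $\Phi_A=0$ if this expression exceeds $K^6$ in absolute value. Thus $\Phi_A$ is a function of the signature, and $|\Phi_A|\le K^6$.

The space $E_0+Y_A$ has $64K^2$ elements, and each nonzero element is uniform on $V\setminus0$. Except with probability $O(K\theta)=O(K^{-8})$, all its nonzero elements have $\phi<K$. In that event $a=b$ on them, and $\|\Delta_{W+Y_A}\|=O(K^{5/2}2^{-n/2})$ for every $W$.

The quadratic terms in Eq. (5) then cancel exactly, by Eq. (11). In the cubic term, anticommuting pairs cancel and each triangle appears six times. We obtain

$$
\Phi_A=\sum_{\Pi\subset E_0+Y_A}\beta_\Pi\,t(\Pi)+O(K^{10}2^{-n/2}),\qquad \beta_\Pi=\sum_{W:\ \Pi\subset W+Y_A}\alpha_W . \tag{12}
$$

There are $O(K^4)$ triangles and $|\beta_\Pi|\le20$. The sum in Eq. (12) is therefore always $O(K^{11/2})$, so the cutoff at $K^6$ is inactive in this event.

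*Test functions.* Choose a basis $e,e'$ of $W_*$, and put

$$
u_A=e+X_A,\qquad u'_A=e'+Z_A,
$$

where $X_A$ and $Z_A$ label the strings acting as $X$ or $Z$ on every qubit of $A$. Since $k$ is odd, $[u_A,u'_A]=0$. The triangle $\Pi_A=\langle x+u_A,\,x+u'_A\rangle$ projects onto $W_*$, so $\beta_{\Pi_A}=1$. Multiplying out the three commuting strings gives

$$
\Lambda_A\equiv t(\Pi_A)=Q(u_A,u'_A)\,Q(x,u_A)\,Q(x,u'_A). \tag{13}
$$

Equations (9), (10) and (12) now imply

$$
\mathbb E[\Lambda_A\Phi_A]\ge\tfrac23-O(K^{12}2^{-n/2})-O(K^{3/2}K^6K^{-8})\ge\tfrac12 , \tag{14}
$$

where the last error term accounts for the exceptional event.

*Near orthogonality.* For a fixed reference, let $G_{AB}=\mathbb E_p[\Lambda_A\Lambda_B]$. Clearly $G_{AA}\le K^3$.

If $A\ne B$, then $u_A$ is not in the span of $u'_A,u_B,u'_B$, as one sees from the $X$ components on $E_1$. Choose a hyperplane $U_0$ of the standard reference space containing these three vectors and excluding $u_A$. Set

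$$
h(x)=\mathbf 1\{x\ne0,\ x\perp U_0\}\,Q(x,u'_A)\,Q(x,u_B)\,Q(x,u'_B).
$$

This function depends only on the embedding of $U_0$, and $|h|\le K^{3/2}$.

The factor $Q(x,u_A)$ vanishes unless $x\perp u_A$, so $h(x)Q(x,u_A)$ is supported on $U^\perp\setminus0$. With $s=\dim U=2r+4$, Eq. (13) gives

$$
|G_{AB}|\le K\,2^{s+1}\,\big|\mathbb E_{x\in V}h(x)Q(x,u_A)\big| .
$$

We condition on the embedding of $U_0$, then apply (W1) to $u_A$ and use Eq. (8). This yields

$$
\mathbb E\,G_{AB}^2\le4K^52^{3s-n}=O(K^52^{-n/2}).
$$

Consequently $\Gamma\equiv|\mathcal A|^{-2}\sum_{A,B}|G_{AB}|$ satisfies

$$
\mathbb E\,\Gamma\le K^3/|\mathcal A|+O(K^{5/2}2^{-n/4})\le2K^{-37}. \tag{15}
$$

*Choosing the reference.* Give each probe the score

$$
\zeta(p)=|\mathcal A|^{-1}\sum_A\Lambda_A\Phi_A,\qquad|\zeta|\le K^{15/2}.
$$

By Eqs. (14) and (15), some reference satisfies $\mathbb E_p\zeta\ge\frac14+\frac18K^{37}\Gamma$. Fix this reference. The bound on $|\zeta|$ gives $\Gamma\le8K^{-59/2}$. It also shows that $\mathcal G=\{p:\zeta(p)\ge1/8\}$ contains at least a fraction $K^{-15/2}/8\ge K^{-8}$ of all probes.

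Let $\mathcal F\subset\mathcal G$ be a set of probes with a common signature, forming a fraction $\kappa$ of all probes. Each $\Phi_A$ takes a constant value $\varphi_A$ on $\mathcal F$. By Cauchy–Schwarz,

$$
\frac\kappa8\le\mathbb E_p\Big[\mathbf 1_{\mathcal F}\,|\mathcal A|^{-1}\sum_A\varphi_A\Lambda_A\Big]\le\sqrt{\kappa\,K^{12}\,\Gamma}.
$$

Hence $\kappa\le512K^{-35/2}\le K^{-8}K^{-1/3}$, and this reference is resolving.

We have found a resolving reference for every pure state. Equation (7) then gives

$$
\log_2D_n(\psi)\ge\frac{k\lfloor k/30\rfloor}{120},
$$

which proves Theorem 3 with $c=2^{-112}$.

## VI. Discussion and Future Work

The double coset bound is exact for generic states, and stabilizer states attain it with $2n+\Theta(\log n)$ qubits. For large $n$, no choice of an $n$-qubit input state can reduce the logarithm of the entropic diversity by more than a constant factor.

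Our constant $c$ is very small, and we have not tried to optimize it. It cannot exceed $1/2$, because there are only $2^{n^2/2+O(n)}$ stabilizer states. We conjecture that every pure state has $D_n\ge2^{n^2/2-o(n^2)}$.

Theorem 3 counts exactly distinct vectors, and in the flat case the differences it detects are exponentially small. It would be interesting to count entropy vectors at finite resolution, which is the more natural question for holography. Other open problems are to extend Theorem 3 to states with arbitrarily many spectators, and to determine the coefficient of $\log n$ in Theorem 2.

## Appendix: Estimates for Pauli Triple Products

### 1. Proof of Eq. (8)

This is a finite version of the $L^2$ bound for twisted convolution [14]. Let $F=\sum_vb(v)\sigma_v$ and $H=\sum_xh(x)\sigma_x$. Then

$$
\sum_xh(x)b(x+y)\epsilon(x,y)=\tau(\sigma_yFH).
$$

By Pauli orthogonality and submultiplicativity of the Hilbert–Schmidt norm,

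$$
\sum_y|\tau(\sigma_yFH)|^2=2^{-n}\|FH\|_{HS}^2\le2^{-n}\|F\|_{HS}^2\|H\|_{HS}^2=2^{5n}\,\mathbb Eb^2\,\mathbb Eh^2 .
$$

Dividing by $4^{3n}$, taking real parts, and using $\mathbb Eb^2\le1$ gives Eq. (8).

### 2. Proof of Eq. (9)

Define $q$ by $\sigma_v^T=(-1)^{q(v)}\sigma_v$, so that $q(v)+q(w)+q(v+w)=[v,w]$. Put $f_0=b^2$ and $f_1=(-1)^qb^2$, and write $\hat f(z)=\mathbb E_vf(v)(-1)^{[v,z]}$. Since $(\operatorname{Re}\epsilon)^2=\frac12(1+(-1)^{[v,w]})$,

$$
\mathbb E_{v,w}t(v,w)^2=\tfrac12\sum_z\hat f_0(z)^3+\tfrac12\sum_z\hat f_1(z)^3 .
$$

Before truncation both transforms are nonnegative, a fact familiar from Bell sampling [15]. Indeed, with $\rho=|\psi\rangle\langle\psi|$,

$$
\hat\phi(z)=\operatorname{Tr}(\rho\sigma_z\rho\sigma_z),\qquad\widehat{(-1)^q\phi}(z)=\operatorname{Tr}(\rho^T\sigma_z\rho\sigma_z).
$$

Truncation changes each coefficient by at most $\theta$, so $\hat f_0,\hat f_1\ge-\theta$. Also $\hat f_0(0)=1-\theta$, and $\sum_z\hat f_i(z)^2=\mathbb Eb^4\le K$. Therefore

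$$
\mathbb E_{v,w}t(v,w)^2\ge\tfrac12(1-\theta)^3-\theta K\ge\tfrac13 .
$$

The pairs spanning a triangle make up at most half of $V^2$, and $t$ vanishes on all other pairs. Equation (9) follows.

### 3. Proof of Eq. (10)

First suppose $\Pi\cap\Pi'=0$. By (W2), up to a bounded factor and an error $O(K^34^{-n})$, the expectation equals

$$
\mathbb E_{v',w'}\Big[t(v',w')\,\mathbb E_{v,w}\,t(v,w)\chi_1(v)\chi_2(w)\Big].
$$

Here $\chi_1,\chi_2$ are the indicators of the prescribed products with $v'$ and $w'$. The products within each triangle are enforced by $t$ itself. By Eq. (8) with $h=b\chi_1$ and Cauchy–Schwarz, the inner expectation is at most $2^{-n/2}$ in absolute value. The whole expression is thus at most $K^{3/2}2^{-n/2}$ in absolute value.

Now suppose the triangles share one nonzero vector. In the same way, the expectation reduces to

$$
\mathbb E_{v,w,w'}\,t(v,w)\,t(v,w')\big(1\pm(-1)^{[w,w']}\big).
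$$

The first term equals $\mathbb E_v\,b(v)^2\big(\mathbb E_wb(w)Q(w,v)\big)^2$, which is at most $K2^{-n}$ by Eq. (8). For the second term, fix $v$ and set $f(w)=t(v,w)$. Cauchy–Schwarz and Parseval's identity give

$$
\big|\mathbb E_{w,w'}f(w)f(w')(-1)^{[w,w']}\big|\le2^{-n}\,\mathbb Ef^2\le K^32^{-n}.
$$

Both cases are $O(K^32^{-n/2})$, as claimed.
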